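# Small minimal hyperspheres in Berger spheres and the Mazet–Rosenberg problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet and Rosenberg asked whether an embedded minimal hypersphere in a Riemannian $n$-sphere with sectional curvature $0\le K\le 1$ has at least the volume of the unit $(n-1)$-sphere, and whether equality is rigid. Both statements hold for $n=2,3$. We show that both fail in every odd dimension $n\ge5$: Berger spheres with $0<K\le1$ contain smooth embedded minimal hyperspheres of arbitrarily small volume. In every even dimension, both statements hold when $0<K\le 1$. As a consequence we determine, for all $k<n$, the infimum of the volumes of minimal $k$-spheres in $n$-spheres with $0<K\le1$.

## 1. Introduction

Write $\mathbb S^k$ for the unit round sphere and $|\cdot|$ for volume. On a two-sphere with $0\le K\le1$, a simple closed geodesic has length at least $2\pi$ (Pogorelov), and equality forces the metric to be that of $\mathbb S^2$ (Calabi; see [AH]). In a complete three-manifold with $0\le K\le1$, a minimal two-sphere has area at least $4\pi$. Mazet and Rosenberg [MR] proved that if an embedded one has area $4\pi$, then the manifold is $\mathbb S^3$ or a quotient of $\mathbb S^2\times\mathbb R$.

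They asked two questions about metrics with $0\le K\le1$ on $S^n$.

1. Does every embedded minimal hypersphere have volume at least $|\mathbb S^{n-1}|$?
2. If one has volume exactly $|\mathbb S^{n-1}|$, does the corresponding rigidity theorem hold?

The previous results in higher dimensions concern two-spheres, or assume that a round equator is already present. Andersson–Howard [AH] and Panov–Petrunin [PP] proved rigidity when $K\le 1$ and the manifold contains a suitable open piece of $\mathbb S^n$. Mazet [Ma] proved it when $K\le1$ and there is a minimal two-sphere of area $4\pi$ and index at least $n-2$. Qin [Q] recently obtained related results for Perelman's width. The area bounds in [MR, Ma, Q] come from the Gauss–Bonnet theorem for surfaces. To our knowledge, both questions were open for every $n\ge4$.

The answer depends on the parity of $n$. On $S^{2m+1}\subset\mathbb C^{m+1}$, let $g_1$ be the round metric and $\eta$ the one-form dual to the unit Hopf field. The Berger metrics
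$$g_\varepsilon=g_1-(1-\varepsilon^2)\,\eta\otimes\eta,\qquad 0<\varepsilon\le1,$$
are homogeneous and satisfy $\varepsilon^2\le K\le4-3\varepsilon^2$. Our main result is the following.

**Theorem A.** *Let $n\ge5$ be odd. For all sufficiently small $\varepsilon$, the Berger sphere $(S^n,g_\varepsilon)$ contains a smooth embedded minimal hypersurface $\Sigma_\varepsilon$, diffeomorphic to $S^{n-1}$, with*
$$|\Sigma_\varepsilon|\le\frac\pi2\,\varepsilon\,|\mathbb S^{n-1}|.$$

The metrics $c\,g_\varepsilon$ with $c\ge4$ satisfy $0<K<1$. By choosing $\varepsilon$ and $c$, we can give $\Sigma_\varepsilon$ any prescribed positive volume, including $|\mathbb S^{n-1}|$. So both questions have a negative answer in every odd dimension $n\ge5$.

Such examples require short closed geodesics.

**Theorem B.** *Let $M^n$ be complete and connected, with $K\le1$ and injectivity radius at least $\pi$. Every closed immersed minimal submanifold $\Sigma^k$, $1\le k<n$, satisfies $|\Sigma|\ge|\mathbb S^k|$. If equality holds, then $\Sigma$ is totally geodesic and isometric to $\mathbb S^k$. If in addition $K\ge0$ and $k=n-1\ge2$, then $M$ is isometric to $\mathbb S^n$ or to a quotient of $\mathbb S^{n-1}\times\mathbb R$.*

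The injectivity radius hypothesis holds on even-dimensional spheres with $0<K\le1$, by Klingenberg's theorem [CE]. It also holds on all spheres with $\frac14\le K\le1$ [CG, KS]. In these cases both questions have a positive answer, with no assumption on the topology of $\Sigma$.

**Corollary C.** *For $1\le k<n$, let $v(k,n)$ be the infimum of the volumes of embedded minimal $k$-spheres in $(S^n,g)$, over all metrics with $0<K\le1$. Then*
$$v(k,n)=\begin{cases}|\mathbb S^k|&\text{if $n$ is even or $k=2$,}\\ 0&\text{otherwise.}\end{cases}$$

*Proof.* Equators give $v(k,n)\le|\mathbb S^k|$. The reverse inequality is Theorem B for even $n$, and follows from Gauss–Bonnet for $k=2$ [MR, Remark 3].

Let $n$ be odd and use the metric $4g_\varepsilon$. Complex linear subspaces cut out totally geodesic Berger spheres. For odd $k$, the one of dimension $k$ has volume $O(\varepsilon)$. For even $k\ge4$, apply Theorem A inside the one of dimension $k+1$. ∎

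Even when zero curvature is allowed, the phenomenon of Theorem A cannot occur on an even-dimensional sphere.

**Theorem D.** *There is $c_n>0$ such that every closed embedded minimal hypersurface $\Sigma$ in a closed connected $n$-manifold $M$ with $0\le K\le1$ satisfies $|\Sigma|\ge c_n|\chi(M)|$.*

Thus, among metrics on $S^n$ with $0\le K\le1$, minimal hyperspheres of arbitrarily small volume exist exactly when $n$ is odd and $n\ge5$. We do not obtain the sharp constant for metrics on even-dimensional spheres that have both a plane of zero curvature and injectivity radius less than $\pi$. We do not know whether such metrics exist.

**Method and credits.** We prove Theorem A by minimizing area among torus-invariant hypersurfaces whose two sides are exchanged by an involution. One competitor is the singular hypersurface $\{|z_1|=|z_2|\}$, which has volume $O(\varepsilon)$. At the scale of the Hopf fibres, the minimizer stays within bounded distance of it. Blow-up limits therefore have density at most $\pi/2<2$. A stability argument then shows that the minimizer is smooth and transverse to an explicit flow, and this flow determines its topology.

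The averaging argument goes back to Lawson [L], and polarization is a standard rearrangement [BS]. Hyperspheres near Clifford-type singular hypersurfaces occur in Hsiang's work on the round sphere [H]; see [QWZ] for recent equivariant constructions there. Scherk-type desingularization along a short circle fibre appears in [FT]. Our monotonicity statement is analogous to one for saddle solutions of the Allen–Cahn equation [CT]. The inequality in Theorem B is an elementary variant of the monotonicity formula, and we do not claim its technique as new.

We use these standard facts of geometric measure theory [S, G]:

- the monotonicity formula and the constancy theorem;
- a stationary cone contained in a half-space lies in its boundary;
- Allard's compactness and regularity theorems, so that stationary integral varifolds converging with multiplicity one to a smooth hypersurface converge smoothly;
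- limits of perimeter minimizers are minimizers, and their perimeter measures converge;
- a minimizing boundary in an $n$-manifold has singular set of dimension at most $n-8$, empty if $n\le7$.

## 2. The variational problem

Let $n=2m+1\ge5$. In Sections 2–5, $M$ is the unit sphere in $\mathbb C^{m+1}$, and metric quantities refer to
$$h=\varepsilon^{-2}g_\varepsilon .$$
The Hopf flow $p\mapsto e^{it}p$ is then isometric and has unit speed. Constants depend only on $n$.

Use coordinates $(z_1,z_2,w,\zeta)\in\mathbb C\times\mathbb C\times\mathbb C\times\mathbb C^{m-2}$, and put
$$x=|z_1|,\qquad y=|z_2|,\qquad b=\operatorname{Re}w,$$
$$Q=\{x>y\},\qquad \mathcal C=\{x=y\},\qquad N=\{x=y=0\}.$$
The cone $\{|z_1|=|z_2|\}\subset\mathbb C^2$ has density $2\pi^2/4\pi=\pi/2$, as does its product with any Euclidean space. Since $\mathcal C$ is a union of Hopf fibres,
$$|\mathcal C|_{g_\varepsilon}=\varepsilon|\mathcal C|_{g_1}=\tfrac\pi2\,\varepsilon\,|\mathbb S^{n-1}|.\tag{1}$$

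Let $G$ be the $m$-torus rotating all complex coordinates except $w$. Let $\mathbb T\subset G$ be the two-torus rotating $z_1$ and $z_2$. The maps
$$R_1(z_1,z_2,w,\zeta)=(z_2,z_1,w,\zeta),\qquad R_2(z_1,z_2,w,\zeta)=(\bar z_1,\bar z_2,-\bar w,\bar\zeta)$$
are commuting isometric involutions that normalize $G$. Set $\sigma=R_1R_2$. It reverses the signs of both $x-y$ and $b$.

For a set $E$ of finite perimeter, write $\mu_E=|D\chi_E|$ and $P(E)=\mu_E(M)$. Relations between such sets are understood up to null sets. Define
$$\mathcal A=\{E:\ E\text{ has finite perimeter, is $G$-invariant, and }\sigma E=M\setminus E\}.$$
Note that $Q\in\mathcal A$.

Averaging over $G$ and applying the coarea formula gives the following principle.

**(Av)** If $E_0\subset E_1$ are $G$-invariant and $u\in BV(M)$ satisfies $\chi_{E_0}\le u\le\chi_{E_1}$, then some $G$-invariant set $E$ with $E_0\subset E\subset E_1$ has $P(E)\le\int|Du|$.

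**Lemma 1.** *There is a minimizer $\Omega$ of $P$ in $\mathcal A$ such that*
$$\{x>y,\ b>0\}\subset\Omega,\qquad \Omega\cap\{x<y,\ b<0\}=\emptyset.\tag{2}$$
*It has the following properties.*

*(a) The multiplicity-one varifold of its reduced boundary is stationary in $M$.*

*(b) In each of $\{b>0\}$ and $\{b<0\}$, it minimizes perimeter among all compactly supported modifications.*

*(c) For every Lipschitz function $\phi\ge0$,*
$$\int\phi\,d\mu_\Omega\le\int\phi\,d\mu_Q+\int_{\Omega\triangle Q}|\nabla\phi|.\tag{3}$$

*Proof.* A minimizer exists by $BV$ compactness. We polarize it to obtain (2).

Let $(R,H)$ be $(R_1,\{x>y\})$ or $(R_2,\{b>0\})$. For a function $u$, define $u^R=\max(u,u\circ R)$ on $H$ and $u^R=\min(u,u\circ R)$ off $H$. The map $R$ preserves each $G$-orbit in $\partial H$. So if $u$ is smooth and $G$-invariant, then $u=u\circ R$ on $\partial H$, the function $u^R$ is Lipschitz, and $\int|\nabla u^R|=\int|\nabla u|$. By invariant smooth approximation and lower semicontinuity, polarization does not increase the perimeter of $G$-invariant sets. It preserves $\mathcal A$, because $\sigma$ commutes with $R$ and exchanges the two sides of $\partial H$.

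Polarize a minimizer by $R_1$ and then by $R_2$. At $p\in\{x>y,b>0\}$, the new characteristic function is the maximum of the old one over $p,R_1p,R_2p,\sigma p$. This maximum is $1$. Applying $\sigma$ gives the other half of (2).

(a) The varifold is invariant under the compact group $G\cup\sigma G$. Its first variation along a vector field therefore equals its first variation along the average of that field. The flow of the average preserves $\mathcal A$, so this variation vanishes.

(b) By (Av), a better competitor in $\{b>0\}$ could be taken $G$-invariant. Making the $\sigma$-symmetric change in $\{b<0\}$ would then give an element of $\mathcal A$ with smaller perimeter. The other case is symmetric.

(c) Let $\Omega'\in\mathcal A$ satisfy (2). In each of the four open sets $\{\pm b>0\}$ and $\{\pm(x-y)>0\}$, one of $\Omega'$ and $Q$ contains the other. These open sets cover $M$ up to an $\mathcal H^{n-1}$-null set. Hence
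$$\mu_{\Omega'}+\mu_Q=\mu_{\Omega'\cup Q}+\mu_{\Omega'\cap Q}.\tag{4}$$
Since $\sigma(\Omega'\cup Q)=M\setminus(\Omega'\cap Q)$, we get $P(\Omega')=2P(\Omega'\cup Q)-P(Q)$.

Every $G$-invariant set $E'$ of finite perimeter with $Q\subset E'\subset Q\cup\{b>0\}$ has the form $\Omega'\cup Q$ for such an $\Omega'$: take $\Omega'=E'\setminus\sigma(E'\setminus Q)$. Put $E=\Omega\cup Q$. By (Av), $\chi_E$ minimizes total variation among all functions between $\chi_Q$ and $\chi_{Q\cup\{b>0\}}$.

We may assume $\phi\le1$. Comparison with $(1-\phi)\chi_E+\phi\chi_Q$ gives
$$\int\phi\,d\mu_{\Omega\cup Q}\le\int\phi\,d\mu_Q+\int_{\Omega\setminus Q}|\nabla\phi|.$$
Applied to $\phi\circ\sigma$, this gives the same inequality with $\Omega\cap Q$ and $Q\setminus\Omega$ in place of $\Omega\cup Q$ and $\Omega\setminus Q$. Add the two inequalities and use (4). ∎

Fix such an $\Omega$ for each $\varepsilon$. Put $\mu=\mu_\Omega$ and $\Sigma=\Sigma_\varepsilon=\operatorname{spt}\mu$. By (2),
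$$\Sigma\subset\{b\,(y-x)\ge0\}.\tag{5}$$
Since $P(\Omega)\le P(Q)$, the volume bound in Theorem A follows from (1). It remains to prove that $\Sigma$ is a smooth sphere when $\varepsilon$ is small.

## 3. The minimizer stays close to $\mathcal C$

For $o\in M$, let $o^\perp\cong\mathbb C^m$ be its Hermitian orthogonal complement. Consider the chart
$$\Psi_o:\ o^\perp\times\mathbb R/2\pi\mathbb Z\to M,\qquad \Psi_o(Z,t)=e^{it}\,\frac{o+\varepsilon Z}{\sqrt{1+\varepsilon^2|Z|^2}}.$$
We have $h=\varepsilon^{-2}g_{FS}+\eta^2$, where $g_{FS}$ is the pulled-back Fubini–Study metric, and $\Psi_o^*\eta=dt+O(\varepsilon^2)$. So, as $\varepsilon\to0$, the metrics $\Psi_o^*h$ converge smoothly on compact sets to the flat metric $|dZ|^2+dt^2$, uniformly in $o$.

**Lemma 2.** *There is $d_0$ such that, for small $\varepsilon$, both $\Sigma$ and $\Omega\triangle Q$ lie within distance $d_0$ of $\mathcal C$.*

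*Proof.* By symmetry it suffices to work in $\{x<y\}$. Let $p$ be a point there, and put $d=\operatorname{dist}(p,\mathcal C)$. Let $U_r$ be the open $r$-neighbourhood of the Hopf fibre through $p$. It is the preimage of a ball in a rescaled $\mathbb{CP}^m$, so $|U_r|\le Cr^{n-1}$.

For $r\le d$ we have $\Omega\cap U_r\subset\{b>0\}$. The Hopf flow at time $\pi$ therefore moves $\Omega\cap U_r$ off itself, and
$$2|\Omega\cap U_r|=\int_{U_r}|\chi_\Omega(e^{i\pi}\,\cdot)-\chi_\Omega|\le\pi\,\mu(U_r).\tag{6}$$
Using (3) with a cutoff of slope $1/4$, and then (6), we get
$$\mu(U_r)\le\tfrac14|\Omega\cap U_{r+4}|\le\tfrac12\mu(U_{r+4})\qquad\text{if }r+4\le d.$$
If $p\in\Sigma$, monotonicity gives $\mu(U_4)\ge c>0$. So for every integer $j\ge2$ with $4j\le d$,
$$c\le2^{-j}|U_{4j}|\le C2^{-j}j^{n-1}.$$
This bounds $d$. At points farther from $\mathcal C$ than this bound, (6) with small $r$ shows that $|\Omega\cap U_r|=0$. ∎

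**Blow-ups.** We shall take $\varepsilon_i\to0$ and points $o_i$, pull back by $\Psi_{o_i}$, and lift to $\mathbb R^n=\mathbb C^m\times\mathbb R$. Inequality (3) also holds on this cover, as one sees by summing $\phi$ over deck translations.

In both cases below, $\mathcal C$ converges with multiplicity one to a limit $\mathcal C_\infty$, which is either a hyperplane or the cone $\{|z_1|=|z_2|\}$. Inequality (3) gives local mass bounds. After passing to a subsequence, $\Omega_i\to\Omega_\infty$ in $L^1_{\rm loc}$, and the boundaries converge to a stationary integral varifold $V$.

The $d_0$-neighbourhood of $\mathcal C_\infty$ has volume $O(R^{n-1})$ in $B_{2R}$. Apply (3) with a cutoff between $B_R$ and $B_{R+\sqrt R}$, and use Lemma 2. This gives
$$\|V\|(B_R)\le|\mathcal C_\infty\cap B_{R+\sqrt R}|+O(R^{n-3/2}).$$
Hence the densities at infinity satisfy
$$\Theta_\infty(V)\le\Theta_\infty(\mathcal C_\infty).\tag{7}$$

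Let $Y$ be the generator of the flow
$$\Phi_s(z_1,z_2,w,\zeta)=\frac{(e^sz_1,e^{-s}z_2,w,\zeta)}{|(e^sz_1,e^{-s}z_2,w,\zeta)|}.$$
It is half the round gradient of $q=x^2-y^2$. Since $q$ is constant on Hopf fibres, $Y$ is also a positive multiple of its $h$-gradient. At smooth points of $\Sigma$, let $\nu$ be the unit normal pointing into $\Omega$.

**Lemma 3.** *There is $\rho_0\ge10d_0$ with the following property for small $\varepsilon$. At every point of $\Sigma$ at distance at least $\rho_0$ from $N$, the set $\Sigma$ is smooth and $\angle(\nu,Y)<\pi/10$.*

*Proof.* Otherwise there are $\varepsilon_i\to0$ and points $p_i\in\Sigma_i$ where the conclusion fails, with $\operatorname{dist}(p_i,N)\to\infty$. Blow up at $o_i=p_i$.

Put $r_i=(x^2+y^2)^{1/2}(p_i)$. Then $r_i/\varepsilon_i\to\infty$, and Lemma 2 gives $|q(p_i)|\le C\varepsilon_ir_i$. Expanding the quadratic form $q$ shows that the functions
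$$Z\longmapsto \frac{q(p_i+\varepsilon_iZ)}{2\varepsilon_ir_i}$$
subconverge smoothly to an affine function with unit gradient $e$. So $Q$ converges to a half-space with inner normal $e$, and $Y/|Y|\to e$.

By (7), $\Theta_\infty(V)\le1$. Since $0\in\operatorname{spt}V$, monotonicity and Allard's theorem show that $V$ is a multiplicity-one hyperplane and that the convergence is smooth. By Lemma 2, this hyperplane is orthogonal to $e$, and $\Omega_\infty$ is the side into which $e$ points. Thus $\nu(p_i)\to e$, a contradiction. ∎

## 4. The minimizer near $N$

Now blow up at points $o_i\in N$. Write $Z=(z_1,z_2,u)$ with $u\in\mathbb C^{m-2}$. In the chart we again write $x=|z_1|$ and $y=|z_2|$, and we put $\rho=(x^2+y^2)^{1/2}$. The sets $Q$, $\mathcal C$ and $N$ are given by the same formulas as before. The torus $\mathbb T$ acts linearly, and $Y=x\partial_x-y\partial_y$.

In the chart, $b$ is a positive multiple of $\operatorname{Re}(e^{it}\lambda_i(u))$, where $\lambda_i$ is a nonzero complex affine function. Normalize its coefficients and pass to a limit $\lambda\not\equiv0$. Put
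$$\beta(u,t)=\operatorname{Re}\big(e^{it}\lambda(u)\big).$$
Zero is a regular value of $\beta$. Indeed, $\beta=\partial_t\beta=0$ implies $\lambda(u)=0$; then $\lambda$ is nonconstant and $d_u\beta\ne0$.

Let $S=\operatorname{spt}V$. The limit has the following properties.

- $V$ and $\Omega_\infty$ are $\mathbb T$-invariant. They satisfy (2) and (5) with $\beta$ in place of $b$, and the conclusion of Lemma 2.
- In $\{\beta\ne0\}\subset\mathbb C^m\times\mathbb R/2\pi\mathbb Z$, the set $\Omega_\infty$ minimizes perimeter and $V$ is its boundary.
- By (7) and monotonicity, all density ratios of $V$ in $\mathbb R^n$ are at most $\pi/2<2$.

In particular, $V$ has multiplicity one at its regular points, and the convergence is smooth there.

**Proposition 4.** *The hypersurface $S$ is smooth. The $(z_1,z_2)$-component of its normal $\nu$ is $(f_1z_1,-f_2z_2)$, where $f_1,f_2$ are smooth positive functions on $S$.*

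*Proof.* **Step 1: $S$ is smooth near $\{\beta=0\}$, and $S\cap N\subset\{\beta=0\}$.**

Let $W$ be a tangent cone of $V$ at $p\in S$. Its density is less than $2$. By the constancy theorem and Allard's theorem, $p$ is regular as soon as $W$ is supported in a hyperplane. Write $X$ for the position vector, which is tangent to $W$ almost everywhere.

*Case 1: $\beta(p)=0$ and $x(p)\ne y(p)$.* By (5), $W$ lies on one side of $\ker d\beta_p$. It is therefore supported in this hyperplane.

*Case 2: $\beta(p)=0$ and $x(p)=y(p)>0$.* The covectors $d\beta_p$ and $d(y-x)_p$ are orthogonal. By (5), $W$ lies in two opposite right-angled wedges with a common edge. We use an argument from Allard's boundary theory [A].

Let $\theta\in[0,\frac\pi2]\cup[\pi,\frac{3\pi}2]$ be the angle about the edge, and $\varrho$ the distance to it. Test stationarity with $e^{-|X|^2/2}\,\theta\,\partial_\theta$. This is allowed by a cutoff argument, since the field is $O(\varrho)$ and the edge is $\|W\|$-null. Since $\partial_\theta$ is a Killing field orthogonal to $X$, we obtain
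$$\int e^{-|X|^2/2}\varrho^2\,|\nabla^W\theta|^2\,d\|W\|=0.$$
Thus $\theta$ is locally constant on the regular set of $W$, which has full measure by Allard's theorem. Also, the restriction of $W$ to each level set of $\theta$ is stationary away from the edge. By the constancy theorem, $W$ is a sum of half-hyperplanes.

The density bound allows at most three half-hyperplanes, counted with multiplicity. Stationarity says that their conormals sum to zero. Three would have to meet at angles $2\pi/3$, which is impossible because two of them lie in the same wedge. So there are exactly two, and they form a hyperplane.

*Case 3: $p\in N$.* Here $W$ is $\mathbb T$-invariant. If $\beta(p)=0$, let $\ell$ be the linear function $d\beta_p$ and put $d=1$. Otherwise let $\ell$ be the constant $\beta(p)$ and put $d=0$. Set $f=y-x$. Then $\ell f\ge0$ on $\operatorname{spt}W$.

Almost every tangent plane of $W$ contains the directions of the $\mathbb T$-orbit. Hence
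$$\operatorname{div}_W\nabla x=\frac1x,\qquad \operatorname{div}_W\nabla y=\frac1y,\qquad \operatorname{div}_W\nabla f=-\frac f{xy}.$$
Test stationarity with $e^{-|X|^2/2}(\ell\,\nabla f-f\,\nabla\ell)$. Since $f$ and $\ell$ are homogeneous of degrees $1$ and $d$, we get
$$\int e^{-|X|^2/2}\,\ell f\,\Big(\frac1{xy}+1-d\Big)\,d\|W\|=0.\tag{8}$$

To justify this test, replace $x$ by $x_\delta=(x^2+\delta^2)^{1/2}$, and similarly for $y$. Almost everywhere,
$$1/x_\delta\le\operatorname{div}_W\nabla x_\delta\le2/x_\delta .$$
The lower bound, stationarity and $|\nabla x_\delta|\le1$ show that $1/x$ is locally integrable on $W$. The same holds for $1/y$. The upper bound and homogeneity then allow dominated convergence as $\delta\to0$.

By (8), $\operatorname{spt}W\subset\{\ell=0\}\cup\mathcal C$. Let $U$ be a component of $\{\ell\ne0\}$. In $U$, the cone $W$ is a minimizing boundary. The smooth hypersurface $(\mathcal C\setminus N)\cap U$ is connected, so by the constancy theorem $\operatorname{spt}W\cap U$ is either empty or equal to $\mathcal C\cap U$. The latter has a singular set of dimension $n-4$, which is impossible for a minimizing boundary.

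Thus $\operatorname{spt}W\subset\{\ell=0\}$. Since $W\neq0$, we conclude that $\beta(p)=0$ and that $p$ is regular. This completes Step 1.

It follows that $\operatorname{sing}S\subset\{\beta\ne0\}\setminus N$, and that it has dimension at most $n-8$. With the density bound, the usual covering argument gives cutoffs that vanish near $\operatorname{sing}S$ and tend to $1$ in $W^{1,2}_{\rm loc}$. In particular, each component of $\operatorname{reg}S\subset\mathbb R^n$ is itself stationary, and so has density at infinity at least $1$. Since $\Theta_\infty(V)<2$, the set $\operatorname{reg}S$ is connected.

**Step 2: the functions $f_1,f_2$ and their boundary signs.**

On $\operatorname{reg}S$, invariance under $\mathbb T$ shows that the $z_1$-component of $\nu$ is a real multiple $f_1z_1$, and vanishes where $z_1=0$. At such a point the tangent space contains the $z_1$-plane. So $\{z_1=0\}$ has codimension two in $\operatorname{reg}S$, and $\operatorname{Re}z_1$ is a local coordinate there.

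The smooth function
$$J=\langle\nu,\partial/\partial\operatorname{Re}z_1\rangle=f_1\operatorname{Re}z_1$$
vanishes where this coordinate does. Hence $f_1$ extends smoothly across $\{z_1=0\}$. The same argument defines $f_2$. Put
$$v_1=xf_1=\langle\nu,\nabla x\rangle,\qquad v_2=yf_2=-\langle\nu,\nabla y\rangle.$$
Let $L=\Delta+|A|^2$ be the Jacobi operator of $S$. We have $LJ=0$ and $J=v_1\cos(\arg z_1)$. Separating the angular variable gives
$$Lv_1=v_1/x^2\ \text{ on }\{x>0\},\qquad Lv_2=v_2/y^2\ \text{ on }\{y>0\}.\tag{9}$$

We claim that
$$v_1,v_2\ge0\ \text{ on }S\cap\{\beta=0\},\qquad v_1,v_2>0\ \text{ on }\operatorname{reg}S\cap\{\rho>\rho_0\}.\tag{10}$$
In Cases 1 and 3, $\nu$ is parallel to $\nabla\beta$, so $v_1=v_2=0$. In Case 2, (2) shows that $\nu$ is a nonnegative combination of $\nabla(x-y)$ and $\nabla\beta$. This proves the first assertion.

At points of $S$ with $\rho>\rho_0\ge10d_0$, Lemma 2 gives $x,y\ge\rho/2$. So $Y$ makes an angle at most $\pi/3$ with each of $\nabla x$ and $-\nabla y$. Lemma 3 and smooth convergence now give the second assertion. Regular points with $\rho>\rho_0$ exist, because $\Omega_\infty=Q$ outside the $d_0$-neighbourhood of $\mathcal C$.

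**Step 3: $f_1,f_2>0$ on $\operatorname{reg}S$.**

We treat $f_1$, working in the quotient $\mathbb C^m\times\mathbb R/2\pi\mathbb Z$. Let $\psi=\max(-v_1,0)$ and $\psi_\delta=(\psi-\delta)_+$. Let $\phi$ be Lipschitz with compact support in $\operatorname{reg}S$.

By (10), $\psi_\delta\phi$ has compact support in $\operatorname{reg}S\cap\{\beta\ne0,\ x>0\}$, where $S$ is stable. Stability, integration by parts and (9) give
$$\int|A|^2\psi_\delta^2\phi^2\le\int|\nabla(\psi_\delta\phi)|^2=\int\psi_\delta^2|\nabla\phi|^2+\int\Big(|A|^2-\frac1{x^2}\Big)\psi\,\psi_\delta\,\phi^2 .$$
Let $\delta\to0$. By (10), $x\le\rho_0$ wherever $\psi>0$. Therefore
$$\rho_0^{-2}\int\psi^2\phi^2\le\int\psi^2|\nabla\phi|^2.\tag{11}$$

The function $\psi$ is bounded and $S$ has polynomial volume growth. Using the cutoffs from Step 1 and cutoffs at infinity, we may thus take $\phi=e^{-|Z|/(2\rho_0)}$ in (11). The right side is then at most a quarter of the left side, which is finite. Hence $\psi\equiv0$.

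So $v_1\ge0$, and $v_1\not\equiv0$ by (10). The set $\operatorname{reg}S\cap\{x>0\}$ is connected, so the strong maximum principle gives $v_1>0$ there. Now $J=f_1\operatorname{Re}z_1$ is positive and superharmonic on $\operatorname{reg}S\cap\{\operatorname{Re}z_1>0\}$. Hopf's boundary lemma gives $f_1>0$ at points with $z_1=0$ as well.

**Step 4: $S$ has no singular points.**

This step is needed only for $n\ge9$. Suppose $p\in\operatorname{sing}S$. By Step 1, $\Omega_\infty$ minimizes perimeter near $p$, and $p\notin N$. If $z_1(p)\ne0$, let $e$ be the constant vector $\nabla x(p)$. Otherwise let $e=-\nabla y(p)$.

By Step 3, the bounded Jacobi field $\langle\nu,e\rangle$ is positive on $\operatorname{reg}S$ near $p$, and hence superharmonic there. By the Caccioppoli inequality and the cutoffs above, it has locally finite energy and is weakly superharmonic across $\operatorname{sing}S$.

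The weak Harnack inequality of Bombieri and Giusti [BG] implies that a positive weakly superharmonic function on a minimizing boundary in Euclidean space is locally bounded away from zero. Thus $\langle\nu,e\rangle\ge c>0$ near $p$. By [G, Theorem 4.8], $S$ is a Lipschitz graph near $p$. Lipschitz minimal graphs are smooth, a contradiction. ∎

**Proposition 5.** *For small $\varepsilon$, the set $\Sigma$ is a smooth embedded minimal hypersurface, and $\langle\nu,Y\rangle>0$ on $\Sigma\setminus N$.*

*Proof.* Suppose the conclusion fails at points $p_i\in\Sigma_i$, with $\varepsilon_i\to0$. By Lemma 3, $\operatorname{dist}(p_i,N)\le\rho_0$. Blow up at nearest points $o_i\in N$, so that $p_i\to p\in S$ along a subsequence. By Proposition 4 and Allard's theorem, $\Sigma_i$ is smooth near $p$ for large $i$ and converges smoothly to $S$.

On $S$ we have $\langle\nu,Y\rangle=f_1x^2+f_2y^2$. If $p\notin N$, this is positive at $p$, a contradiction.

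Suppose $p\in N$. Write $\Sigma_i$ as a graph over the $\mathbb T$-invariant hyperplane $T_pS$. Near $p$ we then have $\Omega_i=\{F_i>0\}$, where the $F_i$ are smooth and $\mathbb T$-invariant, and converge smoothly to a function $F$ with $\nabla F(p)=\nu(p)$. Now
$$YF_i=x^2\,\frac{\partial_xF_i}x+y^2\,\frac{-\partial_yF_i}y.$$
By invariance, $\partial_xF_i$ vanishes at $x=0$ and $\partial_yF_i$ vanishes at $y=0$. So the two quotients are averages of second derivatives of $F_i$, and converge uniformly near $p$. Their limits at $p$ are $f_1(p)>0$ and $f_2(p)>0$. Hence, for large $i$, $YF_i>0$ off $N$ in a fixed neighbourhood of $p$. This is again a contradiction. ∎

## 5. The minimizer is a sphere

Fix a small $\varepsilon$, and take $\Omega$ to be the open representative with smooth boundary $\Sigma$. We record three facts.

1. We have $\Phi_s(\Omega)\subset\Omega$ for $s\ge0$. Indeed, the flow fixes $N$, and by Proposition 5 every other orbit can cross $\Sigma$ only into $\Omega$.
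2. The circle $\{x=1\}$ lies in $\Omega$, and the circle $\{y=1\}$ misses $\overline\Omega$. This follows from Lemma 2, since both circles are at distance $\pi/(4\varepsilon)$ from $\mathcal C$.
3. We have $N\cap\{b>0\}\subset\Omega$. By (2), such a point lies in $\overline\Omega$. If it lay on $\Sigma$, the invariant tangent hyperplane would contain the $z_1$-plane. Then $\Sigma$ would enter $\{x>y,b>0\}$, contrary to (5).

**$\Omega$ is contractible.** Let $B=\{z_1=0,\ b\le0\}$. This set is invariant under the flow. It lies in the closure of $\{x<y,b<0\}$, so it misses $\Omega$.

Every forward orbit in $M\setminus B$ enters $\Omega$. If $z_1\ne0$, the orbit converges to a point of $\{x=1\}$. If $z_1=0$ and $b>0$, it converges to a point of $N\cap\{b>0\}$. Thus $M\setminus B$ is the increasing union of the open sets $\Phi_{-s}(\Omega)$. In particular, the flow carries each compact subset of $M\setminus B$ into $\Omega$.

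The set $M\setminus B$ contracts to the point $w=1$ along round minimizing geodesics. So every map of a sphere into $\Omega$ extends to a map of a disc into $M\setminus B$. Flowing this disc into $\Omega$ keeps its boundary in $\Omega$ throughout. Hence $\Omega$ is connected and all its homotopy groups vanish.

Thus $\overline\Omega$ is a compact contractible manifold. By Lefschetz duality, its boundary $\Sigma$ is an integral homology sphere.

**$\Sigma$ is simply connected.** Each orbit in $\{xy>0\}$ runs from $\{y=1\}$ to $\{x=1\}$. It crosses each of $\Sigma$ and $\mathcal C$ exactly once, transversally. Therefore
$$\Sigma\cap\{xy>0\}\ \cong\ \mathcal C\setminus N\ \cong\ \mathbb T\times\mathbb R^{2m-2}.$$
The rest of $\Sigma$ is the union of the sets $\Sigma\cap\{z_j=0\}$, $j=1,2$. These are submanifolds of codimension two, since at their points the tangent space of $\Sigma$ contains the $z_j$-plane. So $\pi_1(\Sigma)$ is a quotient of $\mathbb Z^2$. It is abelian and $H_1(\Sigma)=0$, so it is trivial.

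**$\Sigma$ is a standard sphere.** A compact contractible smooth manifold of dimension at least six with simply connected boundary is a disc, by Smale's h-cobordism theorem [Mi, §9]. This settles $n\ge7$.

For $n=5$, the hypersurface $\Sigma$ is a closed simply connected four-manifold with an effective smooth action of $\mathbb T$. By Orlik and Raymond [OR], such a manifold is diffeomorphic to a connected sum of copies of $S^4$, $\pm\mathbb{CP}^2$ and $S^2\times S^2$. Since $H_2(\Sigma)=0$, it is $S^4$. This completes the proof of Theorem A. ∎

**Remark.** For $n=5$, Proposition 4 also produces a smooth, properly embedded, singly periodic minimal hypersurface in $\mathbb R^5$ within bounded distance of (Clifford cone)$\,\times\,\mathbb R$. It is an analogue of Scherk's singly periodic surface.

## 6. Proof of Theorem B

A closed geodesic has length at least twice the injectivity radius, which settles $k=1$. Assume $k\ge2$.

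**The inequality.** Fix a point $p$ in the image of $\Sigma$, of multiplicity $\theta$, and let $r=\operatorname{dist}(p,\cdot)$. On $\{0<r<\pi\}$, Hessian comparison gives $\nabla^2r\ge\cot r\,(g-dr^2)$. Define
$$\varphi(r)=\sin^{1-k}r\int_r^\pi\sin^{k-1}s\,ds .$$
Then $\varphi>0$ and $\varphi'+(k-1)\varphi\cot r=-1$. Hence
$$\operatorname{div}_\Sigma(\varphi\nabla r)\ge-1+(1+k\varphi\cot r)\,|\nabla^\perp r|^2.\tag{12}$$
The coefficient $1+k\varphi\cot r$ is positive. This is clear for $r\le\pi/2$. For $r>\pi/2$ it follows from
$$k|\cos r|\int_r^\pi\sin^{k-1}s\,ds<k\int_r^\pi\sin^{k-1}s\,|\cos s|\,ds=\sin^kr .$$

Integrate (12) over $\Sigma\cap\{\delta<r<t\}$ and use minimality. As $\delta\to0$, the inner boundary term tends to $-\theta|\mathbb S^k|$. The outer boundary term is $\varphi(t)\int_{\Sigma\cap\{r=t\}}|\nabla^\Sigma r|$. Here $\varphi(t)=O(\pi-t)$, and the second factor is integrable in $t$ by the coarea formula. So this term tends to zero along a sequence of regular values $t\to\pi$. We obtain
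$$|\Sigma|\ \ge\ \theta\,|\mathbb S^k|+\int_{\Sigma\cap B_\pi(p)}(1+k\varphi\cot r)\,|\nabla^\perp r|^2\ \ge\ |\mathbb S^k|.$$

**Equality.** If $|\Sigma|=|\mathbb S^k|$, then $\Sigma$ is connected and embedded, and $\nabla r$ is tangent to $\Sigma$ for every choice of $p$. So $\Sigma$ is totally geodesic. Equality also holds in the Hessian comparison along $T\Sigma$, so $\Sigma$ has constant curvature one. Its volume then forces it to be isometric to $\mathbb S^k$.

**Ambient rigidity.** Suppose also that $K\ge0$ and $k=n-1$. Since $\Sigma$ is simply connected, it has a unit normal $\nu$.

If $\operatorname{Ric}(\nu,\nu)\not\equiv0$, then $\Sigma$ is unstable. Mazet [Ma, Corollary 1] proved that a complete manifold of dimension $n\ge 3$ with $K\le1$ has constant curvature one if it contains an unstable totally geodesic hypersurface isometric to $\mathbb S^{n-1}$. The injectivity radius bound then gives $M=\mathbb S^n$.

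Suppose instead that $\operatorname{Ric}(\nu,\nu)\equiv0$. Consider the normal exponential map $\Sigma\times\mathbb R\to M$. Let $[0,t_0]$ be the maximal interval on which $\operatorname{Ric}(\partial_t,\partial_t)\equiv0$. Since $K\ge0$, we have $R(\cdot,\partial_t)\partial_t=0$ there, and the pulled-back metric is a product. We claim that $t_0=\infty$.

If not, shift $t$ so that $t_0=0$. For small $t\ge0$ the metric is $dt^2+g_t$. By the Riccati equation and $K\ge0$, the shape operator $-\frac12g_t^{-1}\partial_tg_t$ is positive semidefinite. Let $H_t\ge0$ be its trace, and put
$$a(t)=|\mathbb S^k|-\operatorname{vol}(g_t).$$
Then $a'=\|H_t\|_{L^1}$, and $a(t)>0$ for $t>0$ by maximality. Since $H_t$ and $\partial_tH_t$ vanish at $t=0$, we have $a(t)=O(t^3)$.

By the Gauss equation, the curvature of $g_t$ is at most $\Lambda=1+\|H_t\|_\infty^2$. For small $t$ the metric $g_t$ is strictly quarter-pinched. Klingenberg's injectivity radius estimate and volume comparison [CE] give $\operatorname{vol}(g_t)\ge\Lambda^{-k/2}|\mathbb S^k|$. Hence $a\le C\|H_t\|_\infty^2$.

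The functions $H_t$ are uniformly bounded in $C^{9k}$, so interpolation gives $\|H_t\|_\infty\le C\|H_t\|_{L^1}^{9/10}$. Therefore $a\le C(a')^{9/5}$, that is, $(a^{4/9})'\ge c>0$. Thus $a(t)\ge c't^{9/4}$, contradicting $a(t)=O(t^3)$.

The same argument applies for negative $t$. The normal exponential map is therefore a local isometry from the complete manifold $\mathbb S^{n-1}\times\mathbb R$, and hence a Riemannian covering. ∎

## 7. Proof of Theorem D

We may assume that $n$ is even. We first bound the Chern–Gauss–Bonnet integrand $\operatorname{Pf}(R)$ by the Ricci curvature in any single direction.

Let $e_0,\dots,e_{n-1}$ be an orthonormal frame, and put $\kappa=\operatorname{Ric}(e_0,e_0)$. All curvature components are bounded in terms of $n$. The form $R(\cdot,e_0,e_0,\cdot)$ is positive semidefinite with trace $\kappa$. So components with two indices equal to $0$ are $O(\kappa)$.

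For unit vectors $u,v$, the Cauchy–Schwarz inequality for the positive semidefinite form $R(\cdot,u,u,\cdot)$ gives $|R(e_0,u,u,v)|\le\sqrt\kappa$. By polarization and the first Bianchi identity, components with one index equal to $0$ are $O(\sqrt\kappa)$. Each monomial of $\operatorname{Pf}(R)$ contains the index $0$ exactly twice. Hence
$$|\operatorname{Pf}(R)|\le C_n\operatorname{Ric}(e_0,e_0)\qquad\text{for every unit vector }e_0.\tag{13}$$

Now follow a geodesic normal to $\Sigma$ up to its cut time. Write the Jacobian of the normal exponential map as $u^{n-1}$, and put $\gamma=\operatorname{Ric}(\partial_t,\partial_t)/(n-1)\in[0,1]$. Minimality and the Riccati inequality give
$$u(0)=1,\qquad u'(0)=0,\qquad u''\le-\gamma u .$$
Thus $0<u\le1$, and $I(t)=\int_0^t\gamma u$ satisfies $0\le I\le-u'$. It follows that
$$II'=\gamma uI\le-uu',$$
so $I^2\le1-u^2\le1$. In particular $\int\gamma u^{n-1}\,dt\le1$.

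Let $d$ be the distance to $\Sigma$. Integrating over the unit normal bundle gives
$$\int_M\operatorname{Ric}(\nabla d,\nabla d)\le2(n-1)|\Sigma|.$$
Apply (13) with $e_0=\nabla d$, which is defined almost everywhere. The Chern–Gauss–Bonnet theorem gives $|\chi(M)|\le C_n'|\Sigma|$. ∎
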